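\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\rdd}{\bR^{2d}}
\newcommand{\lrd}{L^2(\bR^d)}
\newcommand{\duall}{\Lambda^{\circ}}
\newcommand{\gab}{\cG(g,\Lambda)}
\newcommand{\vf}{\varphi}
\newcommand{\imp}{$\,\Rightarrow\,$}

\begin{document}

\title[Rough Windows and Stable Injectivity]{Gabor Frames without Inequalities: Rough Windows and Stable Injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gabor frame, Heisenberg module, rotation algebra, weak limit, stable injectivity}

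\begin{abstract}
Gr\"ochenig characterized lattice Gabor frames with a window in $M^1$ by injectivity on $M^\infty$. We extend his fourteen conditions to the closure of the Schwartz class in the Bessel norm, with a test space strictly smaller than $M^\infty$. For the same windows we characterize frames over arbitrary relatively separated sets by means of random distributions, and we show that the deterministic version is false. For windows in $M^1$ neither distributions nor weak limits are needed: the frame operator is invertible as soon as its small perturbations in a norm of Wiener type are one-to-one on $L^2$. On an irrational lattice it is even enough that the kernel in $M^\infty$ be separable.
\end{abstract}

\maketitle

\section{Introduction}

A lower frame bound is a quantitative statement, while uniqueness is a qualitative one. Gr\"ochenig found that for Gabor systems the second can do the work of the first. If $g$ belongs to Feichtinger's algebra $M^1$ and $\Lambda$ is a lattice, then $\gab$ is a frame exactly when no non-zero distribution in $M^\infty$ is orthogonal to it. This is one of the fourteen equivalent conditions of \cite[Thm.~3.1]{G07}.

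Gr\"ochenig, Ortega-Cerd\`a and Romero \cite{GOR} removed the lattice structure. For $g\in M^1$, a relatively separated set gives a frame if and only if each of its weak limits is a set of uniqueness for $M^\infty$. Related results for homogeneous groups are in \cite{GRRV}. For sets of the special form $\Lambda_1\times\bZ$ there is a version with continuous windows in the Wiener amalgam space \cite{GRS}. Criteria on $\ell^\infty$ are central to the work on totally positive windows \cite{GRS,TP}.

We improve the theorem in two respects.

The first concerns the window. We replace $M^1$ by the closure $E_\Lambda$ of the Schwartz class in the Bessel norm. This is the largest Banach space of Bessel windows in which the Schwartz class is dense. In dimension one it contains the Sobolev space $W^{1,1}$, whatever the set $\Lambda$. For lattices all fourteen conditions extend to $E_\Lambda$. For general sets the direct analogue of \cite{GOR} fails, and we obtain a characterization by choosing the weak limit and the distribution at random.

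The second concerns the amount of injectivity that is needed when $g\in M^1$. Injectivity on $L^2$ does not imply the frame property. We show that it does so when it persists under small absolutely convergent perturbations of the frame operator. This holds for arbitrary sets, without weak limits. For a Schwartz window on a lattice it says that $\gab$ is a frame exactly when all windows near $g$ in $M^1$ generate complete systems. Finally, on irrational lattices the kernel in $M^\infty$ is either zero or non-separable. This determines the index introduced in \cite[Sec.~5]{G07} for such lattices.

Section~2 contains the definitions. The theorems are stated and discussed in Section~3 and proved in Section~4. Section~5 gives examples, the counterexample for general sets, and an open question.

\section{Windows, Test Spaces and Weak Limits}

For $z=(x,\xi)\in\rdd$ let $\pi(z)f(t)=e^{2\pi i\xi\cdot t}f(t-x)$. Then
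$$\pi(z)\pi(w)=e^{2\pi i\sigma(z,w)}\pi(w)\pi(z),$$
where $\sigma$ is the symplectic form. Dual spaces consist of conjugate-linear functionals, so that all brackets extend the inner product. Let $\vf$ be the Gaussian $2^{d/4}e^{-\pi t\cdot t}$, put $Vf(z)=\langle f,\pi(z)\vf\rangle$, and let $M^p$ be the modulation space with norm $\|Vf\|_p$. We use \cite{book} for the basic facts about these spaces.

Throughout, $\Lambda\subseteq\rdd$ is non-empty and \emph{relatively separated}, i.e., the number of its points in a unit ball is bounded. The Gabor system $\gab=\{\pi(\lambda)g:\lambda\in\Lambda\}$ has the coefficient and synthesis operators
$$
C_{g,\Lambda}f=(\langle f,\pi(\lambda)g\rangle)_{\lambda\in\Lambda},\qquad
D_{g,\Lambda}c=\sum_{\lambda\in\Lambda}c_\lambda\pi(\lambda)g,
$$
the frame operator $S_{g,\Lambda}=D_{g,\Lambda}C_{g,\Lambda}$, and the Gramian $G_{g,\Lambda}=C_{g,\Lambda}D_{g,\Lambda}$.

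\begin{definition}
For $g\in\lrd$ put
$$
\|g\|_\Lambda=\sup_{\|f\|_2=1}\|C_{g,\Lambda}f\|_2,\qquad
\alpha_\Lambda(g)=\inf_{\|f\|_2=1}\|C_{g,\Lambda}f\|_2 .
$$
We call $g$ a \emph{Bessel window} if $\|g\|_\Lambda<\infty$. The space $E_\Lambda$ is the closure of the Schwartz class $\cS$ in the Banach space of Bessel windows.
\end{definition}

A Bessel window generates a frame exactly when $\alpha_\Lambda(g)>0$. The function $\alpha_\Lambda$ is $1$-Lipschitz for $\|\cdot\|_\Lambda$. This norm is invariant under time-frequency shifts, and $\|g\|_2\le\|g\|_\Lambda\le C\|g\|_{M^1}$. Hence
$$M^1\subseteq E_\Lambda\subseteq L^2\subseteq E_\Lambda^*\subseteq M^\infty .$$

\begin{lemma}\label{max}
{\rm (a)} A Bessel window $g$ belongs to $E_\Lambda$ if and only if $\|\pi(z)g-g\|_\Lambda\to0$ as $z\to0$.

{\rm (b)} Let $X$ be a Banach space of Bessel windows that is continuously embedded in $L^2$ and contains $\cS$ as a dense subspace. Then $X\subseteq E_\Lambda$ and $E_\Lambda^*\subseteq X^*$.
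\end{lemma}

\begin{proof}
(a) The continuity holds on $M^1$ and passes to the closure. Conversely, it implies that $g$ is the limit in $\|\cdot\|_\Lambda$ of the Schwartz functions $\int F_n(z)\pi(z)g\,dz$, where $F_n\in C_c^\infty$ is an approximate identity.

(b) The closed graph theorem gives $\|g\|_\Lambda\le C\|g\|_X$, and $\cS$ is dense in both spaces.
\end{proof}

\textbf{Lattices.} For a lattice $\Lambda$ we write $s(\Lambda)$ for the covolume and $\duall=\{\mu:\sigma(\mu,\Lambda)\subseteq\bZ\}$ for the adjoint lattice. We call $\Lambda$ \emph{rational} if $\sigma(\Lambda,\Lambda)\subseteq\mathbb Q$, and \emph{irrational} otherwise. In suitable bases the matrices of $\sigma$ on $\Lambda$ and on $\duall$ are inverse to each other up to sign, so the two lattices are of the same type.

We identify a sequence $a$ on $\Lambda$ with the series $\sum a_\lambda\pi(\lambda)$. Then $\ell^1(\Lambda)$ is a Banach algebra of operators. Let $\cA_\Lambda$ be its closure in the operator norm on $\lrd$. In terms of coefficients,
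$$\ell^1(\Lambda)\subseteq\cA_\Lambda\subseteq\ell^2(\Lambda)\subseteq\cA_\Lambda^*\subseteq\ell^\infty(\Lambda).$$
Austad and Enstad showed that $E_\Lambda$ is Rieffel's Heisenberg module. Together with Janssen's representation this gives the following facts.

\begin{tm}[\cite{rieffel88,janssen95,AE}]\label{module}
Let $\Lambda$ be a lattice. Then $E_\Lambda=E_{\duall}$ with equivalent norms, and this space is a Banach module over $\cA_\Lambda$ and over $\cA_{\duall}$. The bracket $[f,g]_\Lambda=\sum_{\lambda}\langle f,\pi(\lambda)g\rangle\pi(\lambda)$ is a bounded map $E_\Lambda\times E_\Lambda\to\cA_\Lambda$. For $f,g,h\in E_\Lambda$ and $a\in\cA_\Lambda$ we have $[af,g]_\Lambda=a[f,g]_\Lambda$, $[f,g]_\Lambda^*=[g,f]_\Lambda$, and
\begin{equation}\label{janssen}
D_{h,\Lambda}C_{g,\Lambda}=s(\Lambda)^{-1}[h,g]_{\duall}.
\end{equation}
\end{tm}

Thus, for $g\in E_\Lambda$, the maps $C_{g,\Lambda}:E_\Lambda\to\cA_\Lambda$ and $D_{g,\Lambda}:\cA_\Lambda\to E_\Lambda$ are bounded. Their adjoints are $D_{g,\Lambda}:\cA_\Lambda^*\to E_\Lambda^*$ and $C_{g,\Lambda}:E_\Lambda^*\to\cA_\Lambda^*$. The same holds for $\duall$.

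\medskip

\textbf{General sets.} We identify sets with their counting measures. The set $W(\Lambda)$ of \emph{weak limits} is the vague closure of $\{\Lambda-z:z\in\rdd\}$. It is compact and metrizable, and its elements are sets with multiplicities. For $f,h\in\cS$ the function $\Gamma\mapsto\|C_{h,\Gamma}f\|_2$ is continuous. Therefore
\begin{equation}\label{limits}
\alpha_\Lambda(h)\|f\|_2\le\|C_{h,\Gamma}f\|_2\le\|h\|_\Lambda\|f\|_2
\end{equation}
for all $h\in\cS$, $f\in L^2$ and $\Gamma\in W(\Lambda)$.

\begin{definition}
A \emph{stationary pair} for $\Lambda$ is a random element $(\Gamma,f)$ of $W(\Lambda)\times\cS'$ such that
\begin{align}
\bE\,|\langle f,h\rangle|^2&=\|h\|_2^2,\label{white}\\
\bE\,\big[u(\Gamma-y)\,|\langle f,\pi(y)h\rangle|^2\big]&=\bE\,\big[u(\Gamma)\,|\langle f,h\rangle|^2\big]\label{stat}
\end{align}
for all $h\in\cS$, $y\in\rdd$ and continuous $u$ on $W(\Lambda)$.
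\end{definition}

No window enters this definition, and the law of $\Gamma$ need not be translation invariant. The next lemma allows us to pair $f$ with rough windows.

\begin{lemma}\label{energy}
Let $(\Gamma,f)$ be a stationary pair and $h\in\cS$. Let $\chi\in C_c(\rdd)$ satisfy $\chi\ge0$ and $\int\chi=1$. Then
$$\cQ(h)=\Big(\bE\sum_{\gamma\in\Gamma}\chi(\gamma)|\langle f,\pi(\gamma)h\rangle|^2\Big)^{1/2}$$
does not depend on $\chi$, and $\alpha_\Lambda(h)\le\cQ(h)\le\|h\|_\Lambda$.
\end{lemma}

\begin{proof}
Put
$$
K_\chi(z,w)=\bE\Big[Vf(z)\overline{Vf(w)}\sum_{\gamma\in\Gamma}\chi(\gamma)
\langle\pi(z)\vf,\pi(\gamma)h\rangle\overline{\langle\pi(w)\vf,\pi(\gamma)h\rangle}\Big].
$$
By \eqref{white} this function decreases rapidly in $(z,w)$, and the inversion formula for $V$ gives $\iint K_\chi=\cQ(h)^2$. We apply the polarized form of \eqref{stat} to $\pi(z)\vf$ and $\pi(w)\vf$, with the sum over $\Gamma$ as the function $u$. The phase factors cancel, and we obtain
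$$K_{\chi(\cdot-y)}(z,w)=K_\chi(z-y,w-y).$$
Let $B_R$ be the ball of radius $R$ about $0$, and let $f_R=\int_{B_R}Vf(z)\pi(z)\vf\,dz\in L^2$. Since $\int\chi(\gamma-y)\,dy=1$, we have, as $R\to\infty$,
$$
\frac{\bE\|C_{h,\Gamma}f_R\|_2^2}{|B_R|}
=\frac1{|B_R|}\iint_{B_R\times B_R}\int K_\chi(z-y,w-y)\,dy\,dz\,dw\longrightarrow\iint K_\chi .
$$
The left side does not involve $\chi$. Similarly, by \eqref{white},
$$
\frac{\bE\|f_R\|_2^2}{|B_R|}=\frac1{|B_R|}\iint_{B_R\times B_R}|V\vf(z-w)|^2\,dz\,dw\longrightarrow1 .
$$
Now apply \eqref{limits} to $f_R$.
\end{proof}

Let $g\in E_\Lambda$, and take $h_n\in\cS$ with $\|h_n-g\|_\Lambda\to0$. By the lemma, the coefficients $\langle f,\pi(\gamma)h_n\rangle$ converge in the norm $(\bE\sum_{\gamma\in\Gamma\cap B}|\cdot|^2)^{1/2}$ for every ball $B$. The limit does not depend on the sequence, and we denote it by $C_{g,\Gamma}f$. The seminorm $\cQ$ and its two bounds extend to $E_\Lambda$. We have $\cQ(g)=0$ if and only if $C_{g,\Gamma}f=0$ almost surely.

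Finally we recall the norm of Sj\"ostrand's class. For a kernel $K$ on $\rdd\times\rdd$ let $\|K\|_{\cC}$ be the infimum of $\|\Phi\|_1$ over all $\Phi$ with $|K(z,w)|\le\Phi(z-w)$. This is a Banach algebra norm. For an operator $T$ on $\lrd$ put $\|T\|_{\cC}=\|VTV^*\|_{\cC}$. It dominates the operator norm. Since $V$ maps $M^1$ into the amalgam space $W(L^\infty,\ell^1)$, we have
\begin{equation}\label{sj}
\|D_{h,\Lambda}C_{g,\Lambda}\|_{\cC}\le C\|g\|_{M^1}\|h\|_{M^1},
\end{equation}
where $C$ depends only on $d$ and on the maximal number of points of $\Lambda$ in a unit ball.

\section{New Characterizations of Gabor Frames}

The first theorem weakens the hypothesis on the window. The conditions are numbered as in \cite{G07}.

\begin{tm}\label{A}
Let $\Lambda$ be a lattice and $g\in E_\Lambda$. The following are equivalent.
\begin{itemize}
\item[(i)] $\gab$ is a frame for $\lrd$.
\item[(ii)] $S_{g,\Lambda}$ is invertible on $E_\Lambda$.
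\item[(iii)] $S_{g,\Lambda}$ is invertible on $E_\Lambda^*$.
\item[(iv)] $S_{g,\Lambda}$ is one-to-one on $E_\Lambda^*$.
\item[(v)] $C_{g,\Lambda}$ is one-to-one on $E_\Lambda^*$.
\item[(vi)] The linear span of $\gab$ is dense in $E_\Lambda$.
\item[(vii)] $D_{g,\Lambda}$ maps $\cA_\Lambda$ onto $E_\Lambda$.
\item[(viii)] $D_{g,\duall}$ is one-to-one on $\cA_{\duall}^*$.
\item[(ix)] $C_{g,\duall}(E_\Lambda)$ is dense in $\cA_{\duall}$.
\item[(x)] $C_{g,\duall}$ maps $E_\Lambda$ onto $\cA_{\duall}$.
\item[(xi)] $G_{g,\duall}$ is invertible on $\cA_{\duall}$.
\item[(xii)] $G_{g,\duall}$ is invertible on $\cA_{\duall}^*$.
\item[(xiii)] $G_{g,\duall}$ is one-to-one on $\cA_{\duall}^*$.
\item[(xiv)] $\cG(g,\duall)$ is a Riesz sequence in $\lrd$.
\end{itemize}
\end{tm}

The second theorem keeps the hypothesis of \cite{G07} and asks for less injectivity.

\begin{tm}\label{B}
Let $\Lambda$ be a lattice and $g\in M^1$. Then {\rm (i)} is equivalent to the following condition.
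\begin{itemize}
\item[(xv)] There is $\epsilon>0$ such that $S_{g,\Lambda}+\sum_{\mu\in\duall}t_\mu\pi(\mu)$ is one-to-one on $\cS$ whenever $\sum|t_\mu|<\epsilon$.
\end{itemize}
If $g\in\cS$ or if $\Lambda$ is rational, then {\rm (i)} is also equivalent to:
\begin{itemize}
\item[(xvi)] $\cG(h,\Lambda)$ is complete in $\lrd$ for all $h$ in some $M^1$-neighborhood of $g$.
\end{itemize}
If $\Lambda$ is irrational, then {\rm (i)} is also equivalent to each of the following.
\begin{itemize}
\item[(xvii)] The kernel of $C_{g,\Lambda}$ in $M^\infty$ is norm separable.
\item[(xviii)] The kernel of $D_{g,\duall}$ in $\ell^\infty(\duall)$ is norm separable.
\end{itemize}
\end{tm}

The third theorem dispenses with the lattice.

\begin{tm}\label{C}
Let $\Lambda\subseteq\rdd$ be relatively separated.

{\rm (a)} Let $g\in E_\Lambda$. Then $\gab$ is a frame if and only if there is no stationary pair $(\Gamma,f)$ with $C_{g,\Gamma}f=0$ almost surely. More precisely, $\alpha_\Lambda(g)$ is the minimum of $\cQ(g)$ over all stationary pairs.

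{\rm (b)} Let $g\in M^1$. Then $\gab$ is a frame if and only if there is $\epsilon>0$ such that $S_{g,\Lambda}+T$ is one-to-one on $M^1$ whenever $\|T\|_{\cC}<\epsilon$.
\end{tm}

\textbf{Discussion of the theorems.}

1. The equivalence of (i), (ii) and (vii) for $g\in E_\Lambda$ is due to Austad and Enstad \cite{AE}. The duality theory of such modules is developed in \cite{AJL}. The equivalence of (i) and (xiv) is the duality principle \cite{janssen95,RS,JL}. What Theorem~\ref{A} adds are the conditions without inequalities. Given Theorem~\ref{module}, their proof is short.

By Lemma~\ref{max}(b), $E_\Lambda$ is the largest class of windows and $E_\Lambda^*$ the smallest test space among dual pairs of this kind. For every lattice $E_\Lambda\ne M^1$ and $E_\Lambda^*\ne M^\infty$ (Section~5). So the implications from (iv) and (v) to (i) are stronger than those of \cite{G07} even when $g\in M^1$.

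2. For perturbations that are small only in operator norm, (xv) and Theorem~\ref{C}(b) would be consequences of the spectral theorem, at least with $L^2$ as the test space. The point is that the much smaller neighborhoods of $\ell^1$ and of $\cC$ suffice. For these norms the continuous functional calculus is not available.

3. The randomness in Theorem~\ref{C}(a) cannot be removed, see Proposition~\ref{fail}. The dynamical system $W(\Lambda)$ has been used in frame theory before, for instance by Kreisel \cite{kreisel}. Our construction of stationary pairs adapts the method of random roots of Benjamini and Schramm \cite{BS}.

\section{Proofs}

We first prove two lemmas about a lattice $\Delta$, which will be $\Lambda$ or $\duall$.

\subsection{Invariant Subspaces}

Let $Y$ be $M^\infty$ with the isometries $T_\mu=\pi(\mu)$, $\mu\in\Delta$. Alternatively, let $Y=\ell^\infty(\Delta)$, regarded as a space of formal series, and let $T_\mu$ be multiplication by $\pi(\mu)$ from a fixed side.

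In the first case put $N(f)=\max_F|Vf|$, where $F$ is compact and $F+\Delta=\rdd$. In the second case put $N(f)=|f_0|$. In both cases the seminorm $N$ is weak$^*$-continuous on bounded sets, and $\|f\|=\sup_\mu N(T_\mu f)$. Moreover $T_\mu T_\nu=e^{\pm2\pi i\sigma(\mu,\nu)}T_\nu T_\mu$. We call a subgroup $L\subseteq\Delta$ \emph{commuting} if $\sigma(L,L)\subseteq\bZ$.

Part (a) of the next lemma is a twisted form of the classical fact that a non-zero weak$^*$-closed invariant subspace contains a character.

\begin{lemma}\label{inv}
Let $K\ne\{0\}$ be a weak$^*$-closed subspace of $Y$ that is invariant under all $T_\mu$.

{\rm (a)} For each commuting subgroup $L$, the space $K$ contains a joint eigenvector of the operators $T_\ell$, $\ell\in L$.

{\rm (b)} If $\Delta$ is irrational, then $K$ contains continuum many elements at mutual distance at least $1/2$.
\end{lemma}

\begin{proof}
(a) Let $\ell_1,\dots,\ell_r$ be a basis of $L$. Suppose that $K'\subseteq K$ is a non-zero joint eigenspace of $T_{\ell_1},\dots,T_{\ell_{j-1}}$, with $K'=K$ for $j=1$. The isometry $T_{\ell_j}$ preserves $K'$, so it has an approximate eigenvalue there. Thus $\|T_{\ell_j}f_n-\omega f_n\|\to0$ for some $\omega\in\bT$ and unit vectors $f_n\in K'$.

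Choose $\mu_n$ with $N(T_{\mu_n}f_n)\ge1/2$. Along a subsequence, $T_{\mu_n}f_n$ converges weak$^*$ and all the factors $e^{2\pi i\sigma(\ell_i,\mu_n)}$ converge. The limit is a non-zero element of $K$ and a joint eigenvector of $T_{\ell_1},\dots,T_{\ell_j}$. Induction on $j$ gives the claim.

(b) Choose $\ell,\kappa\in\Delta$ with $\sigma(\ell,\kappa)\notin\mathbb Q$. Then $T_\ell T_\kappa=\zeta T_\kappa T_\ell$, where $\zeta$ is not a root of unity. For $\delta>0$ consider the compact set
$$
\Sigma_\delta=\{\omega\in\bT:\ T_\ell f=\omega f\text{ for some }f\in K\text{ with }\|f\|\le1,\ N(f)\ge\delta\}.
$$
Unit eigenvectors of $T_\ell$ with different eigenvalues have distance at least $1$, as one sees from the Ces\`aro means of $\bar\omega T_\ell$. An uncountable compact subset of $\bT$ has the cardinality of the continuum. We may therefore assume that every $\Sigma_\delta$ is countable.

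Put $\delta_j=4^{-j}$ for $j\ge1$. The set $\Sigma_{\delta_j}\Sigma_{\delta_j}^{-1}$ is compact and countable, hence nowhere dense. So we can choose integers $n_j$ inductively such that
$$\zeta^{n_j-n_i}\notin\Sigma_{\delta_j}\Sigma_{\delta_j}^{-1}\qquad\text{for } i<j.$$
By (a) there is a unit eigenvector $f\in K$ of $T_\ell$. Put $f_j=T_\kappa^{n_j}f$. For every $\mu$, the eigenvalues of $T_\mu f_j$ and $T_\mu f_i$ have the ratio $\zeta^{n_j-n_i}$. Hence, for each $\mu$, at most one index $j$ satisfies $N(T_\mu f_j)\ge\delta_j$.

It follows that $\sum_jN(T_\mu f_j)\le4/3$ for all $\mu$. So $f_J=\sum_{j\in J}f_j$ converges weak$^*$ in $K$ for every $J\subseteq\mathbb N$. Suppose that $j$ lies in exactly one of $J$ and $J'$, and choose $\mu$ with $N(T_\mu f_j)\ge5/6$. All other terms together contribute at most $1/3$. Thus $\|f_J-f_{J'}\|\ge1/2$.
\end{proof}

\subsection{Zero Divisors in the Rotation Algebra}

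The next lemma is the main step towards (xv) and (xvi). For commuting shifts it follows from the theorem of Wiener and Ditkin that points are sets of spectral synthesis \cite[Sec.~2.6]{rudin}. In the remaining directions we conjugate with a slowly varying weight, a device that goes back to Combes and Thomas \cite{CT}. The new point is that the conjugated operator can be imitated inside the algebra.

\begin{lemma}\label{ditkin}
Let $A=\ell^1(\Delta)$, and let $a_1,\dots,a_m\in A$ generate a proper left ideal. Assume that the $a_i$ have rapidly decreasing coefficients or that $\Delta$ is rational. Then for every $\epsilon>0$ there are $b_1,\dots,b_m\in A$ and a non-zero $q\in A$ with rapidly decreasing coefficients such that
$$\|b_i-a_i\|_1<\epsilon\quad\text{and}\quad b_iq=0\qquad(i=1,\dots,m).$$
\end{lemma}

\begin{proof}
\emph{Step 1: induced representations.} Let $L$ be a maximal commuting subgroup of $\Delta$, with basis $\ell_1,\dots,\ell_r$. Sending $\pi(\ell_j)$ to the $j$-th coordinate function identifies $A_L=\ell^1(L)$ isometrically with the algebra of absolutely convergent Fourier series on $\bT^r$. There is a homomorphism $\rho:\Delta\to\bT^r$ such that
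$$\pi(\mu)^{-1}t\,\pi(\mu)=t(\rho(\mu)\,\cdot)\qquad(t\in A_L).$$
By maximality its kernel is $L$. So $\rho$ is injective on $Q=\Delta/L$. If $\Delta$ is rational, then $Q$ is finite.

For each coset $\nu\in Q$ fix $U_\nu=\pi(\mu)$ with some $\mu\in\nu$. Every $x\in A$ has a unique expansion $x=\sum_\nu U_\nu x_\nu$ with $x_\nu\in A_L$, and $\|x\|_1=\sum\|x_\nu\|_1$. For $\omega\in\bT^r$ put $x(\omega)=(x_\nu(\omega))_\nu\in\ell^1(Q)$. Then
$$(ax)(\omega)=a^\omega x(\omega)$$
for a contractive representation $a\mapsto a^\omega$ of $A$ on $\ell^1(Q)$. The operator $\pi(\mu)^\omega$ is translation by $\mu+L$, followed by multiplication by a unimodular function. For $t\in A_L$, the operator $t^\omega$ is multiplication by $\nu\mapsto t(\rho(\nu)\omega)$. These formulas also define $a^\omega$ on $\ell^\infty(Q)$.

\emph{Step 2: a bounded null vector.} We pair $y\in A$ with $x\in\ell^\infty(\Delta)$ through the zeroth coefficient of $yx$. A proper left ideal is not dense. So by the Hahn--Banach theorem
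$$K=\{x\in\ell^\infty(\Delta):a_ix=0\text{ for all }i\}$$
is non-zero. It is weak$^*$-closed and invariant under multiplication from the right. Lemma~\ref{inv}(a) gives a non-zero $x\in K$ and $\omega\in\bT^r$ with $x\pi(\ell_j)=\omega_jx$ for all $j$. Each component $x_\nu$ is then $c_\nu$ times the Fourier series of the point mass at $\omega$. The sequence $c\in\ell^\infty(Q)$ is non-zero and satisfies $a_i^\omega c=0$ for all $i$.

\emph{Step 3: a finitely supported almost null vector.} We claim that there are $a_i'\in A$, a finitely supported $\xi$ on $Q$, and $\nu_0\in Q$ with
\begin{equation}\label{almost}
\|a_i'-a_i\|_1<\epsilon,\qquad \xi_{\nu_0}=1,\qquad\|(a_i')^\omega\xi\|_1<\epsilon .
\end{equation}
If $Q$ is finite, take $a_i'=a_i$ and a multiple of $c$.

Otherwise $Q$ is the product of $\bZ^k$ and a finite group. Write $\nu^1,\dots,\nu^k$ for the integer coordinates of $\nu$, and use the same notation for $\mu\in\Delta$. For $R\ge1$ put
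$$
w(\nu)=\prod_{j=1}^k\frac1{R^2+(\nu^j)^2},\qquad m_\mu(\nu)=\frac{w(\nu)}{w(\nu-\mu)} .
$$
Then $\xi=wc$ belongs to $\ell^1(Q)$. After rescaling $c$ we have $\xi_{\nu_0}=1$ for some $\nu_0$. Multiplying $a_i^\omega c=0$ by $w$ gives
\begin{equation}\label{conj}
\sum_{\mu\in\Delta}(a_i)_\mu\,m_\mu\,\pi(\mu)^\omega\xi=0 .
\end{equation}
In one variable,
$$
\frac{R^2+(v-n)^2}{R^2+v^2}-1=\int_{\bR}\Big(\frac{n^2}{2R}+in\operatorname{sgn}s\Big)e^{-R|s|}e^{isv}\,ds ,
$$
and the measure on the right has total variation at most $n^2/R^2+2|n|/R$. Hence $m_\mu-1$ is the Fourier transform of a measure on $\widehat Q$ of total variation at most
$$\beta_\mu=\prod_{j=1}^k(1+|\mu^j|/R)^2-1 .$$
Since the coefficients decrease rapidly, we can fix $R$ with $\sum_\mu|(a_i)_\mu|\beta_\mu<\epsilon$ for all $i$.

The characters $\nu\mapsto\rho(\nu)^n$, $n\in\bZ^r$, separate the points of $Q$. So they form a dense subgroup of $\widehat Q$. We approximate the above measures weak$^*$ by finitely supported measures on this subgroup, without increasing the total variation. This yields $t_{\mu,n}\in A_L$ with
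$$
\|t_{\mu,n}\|_1\le\beta_\mu,\qquad\lim_{n\to\infty}t_{\mu,n}(\rho(\nu)\omega)=m_\mu(\nu)-1\quad(\nu\in Q).
$$
Put $a_{i,n}=\sum_\mu(a_i)_\mu(1+t_{\mu,n})\pi(\mu)$. Then $\|a_{i,n}-a_i\|_1<\epsilon$. By \eqref{conj} and dominated convergence, $\|a_{i,n}^\omega\xi\|_1\to0$. We take $a_i'=a_{i,n}$ with $n$ large and then truncate $\xi$ to a large finite set. This proves \eqref{almost}.

\emph{Step 4: an exact null vector.} Let $x=\sum\xi_\nu U_\nu$, so that $x(\omega)=\xi$. Fix $\psi\in C_c^\infty(\bR^r)$ equal to $1$ near $0$. For small $\eta>0$ let $t\in A_L$ be the bump $t(\omega e^{i\theta})=\psi(\theta/\eta)$ around $\omega$. Then $\|t\|_1\le C$, with $C$ depending only on $\psi$. Moreover $\|(y-y(\omega))t\|_1\to0$ as $\eta\to0$ for each $y\in A_L$. This is immediate for monomials and follows in general by density. Therefore
$$\limsup_{\eta\to0}\|a_i'xt\|_1\le C\|(a_i')^\omega\xi\|_1<C\epsilon .$$

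Choose $\eta$ so small that $\|a_i'xt\|_1<C\epsilon$ for all $i$. Since $\rho$ is injective on $Q$, we may also assume that $t$ and $t(\rho(\nu-\nu_0)\,\cdot)$ have disjoint supports for all $\nu\ne\nu_0$ in the support of $\xi$. Let $t_0\ne0$ be a smooth function with $tt_0=t_0$. Then $tU_{\nu_0}^{-1}U_\nu t_0=0$ for these $\nu$, and so
$$tU_{\nu_0}^{-1}xt_0=t_0 .$$
Put $q=xt_0$ and $b_i=a_i'-a_i'xtU_{\nu_0}^{-1}$. The last identity shows that $q\ne0$ and $b_iq=0$. The coefficients of $q$ decrease rapidly, and $\|b_i-a_i\|_1<(1+C)\epsilon$. As $\epsilon$ was arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}

For every lattice $\Delta$ there are finitely many $h_j\in\cS$ and $k_j\in M^1$ with
\begin{equation}\label{multi}
\sum_jD_{k_j,\Delta}C_{h_j,\Delta}=I .
\end{equation}
Indeed, by \eqref{janssen} and a Neumann series, $S_{\vf,\Delta/n}$ has an absolutely convergent inverse for large $n$. It remains to split $\Delta/n$ into cosets of $\Delta$.

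\textbf{(i) \imp (ii), (xi).} By \eqref{janssen}, the operator $[g,g]_{\duall}=s(\Lambda)S_{g,\Lambda}$ is invertible on $L^2$, and hence in the $C^*$-algebra $\cA_{\duall}$. This gives (ii), because $E_\Lambda$ is a module over this algebra. It gives (xi), because $G_{g,\duall}\,a=a[g,g]_{\duall}$.

\textbf{(ii) \imp (iii) \imp (iv) \imp (v) \imp (vi)} and \textbf{(ii) \imp (vii) \imp (vi).} These follow from the factorization $S=DC$, duality, and the density of finite sums in $\cA_\Lambda$.

\textbf{(xi) \imp (xii) \imp (xiii) \imp (viii) \imp (ix)} and \textbf{(xi) \imp (x) \imp (ix).} These follow in the same way from $G=CD$.

\textbf{(vi) \imp (i).} Use \eqref{multi} with $\Delta=\Lambda$. Choose finite sums $p_j\in\ell^1(\Lambda)$ with $\sum_j\|k_j\|_\Lambda\|h_j-p_jg\|_\Lambda<1$. Then $\sum_jD_{k_j,\Lambda}C_{p_jg,\Lambda}$ is invertible on $L^2$. Since $\|C_{p_jg,\Lambda}f\|_2\le\|p_j\|_1\|C_{g,\Lambda}f\|_2$, we get $\alpha_\Lambda(g)>0$.

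\textbf{(ix) \imp (i).} As in \cite{G07}, choose $h\in E_\Lambda$ such that $[h,g]_{\duall}$ has distance less than $1$ from the identity. By \eqref{janssen}, $D_{h,\Lambda}C_{g,\Lambda}$ is invertible on $L^2$. Hence $\alpha_\Lambda(g)>0$.

\textbf{(i) $\Leftrightarrow$ (xiv)} is the duality principle, which holds for all lattices and all windows in $L^2$ \cite{JL}. \qed

\subsection{Proof of Theorem~\ref{B}}

Condition (i) implies (xv) and (xvi), because invertibility on $L^2$ is an open condition. It implies (xvii) and (xviii), because both kernels are then zero by \cite[Thm.~3.1]{G07}. Assume now that $\gab$ is not a frame.

\textbf{(xv) fails.} The operator $S_{g,\Lambda}$ is self-adjoint, belongs to $\ell^1(\duall)$, and has $0$ in its spectrum on $L^2$. Choose a self-adjoint finite sum $S'$ with $\|S'-S_{g,\Lambda}\|_1<\epsilon$. Its spectrum contains a point $\tau$ with $|\tau|\le\epsilon$. The self-adjoint operator $S'-\tau$ has no left inverse.

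Lemma~\ref{ditkin} gives $b$ and $q\ne0$ with $\|b-S_{g,\Lambda}\|_1<3\epsilon$ and $bq=0$. The operator $q$ is non-zero by \cite[Prop.~2.3]{G07}, and it maps $\cS$ into $\cS$. So $b$ is not one-to-one on $\cS$.

\textbf{(xvi) fails.} Use \eqref{multi} with $\Delta=\duall$, and put $a_j=[h_j,g]_{\duall}\in\ell^1(\duall)$. Then $g=\sum_ja_j^*k_j$. If $g\in\cS$, the coefficients of $a_j$ decrease rapidly. By \eqref{janssen}, each $a_j$ has $C_{g,\Lambda}$ as a right factor, and this factor is not bounded below. So the $a_j$ generate a proper left ideal.

Take $b_j$ and $q$ from Lemma~\ref{ditkin}, and put $h=\sum_jb_j^*k_j$. Then $\|h-g\|_{M^1}\le\epsilon\sum_j\|k_j\|_{M^1}$. The $b_j$ commute with $\pi(\Lambda)$. Hence, for all $f\in L^2$ and $\lambda\in\Lambda$,
$$\langle qf,\pi(\lambda)h\rangle=\sum_j\langle b_jqf,\pi(\lambda)k_j\rangle=0 .$$
Thus $\cG(h,\Lambda)$ is incomplete.

\textbf{(xvii) and (xviii) fail.} By \cite[Thm.~3.1]{G07} both kernels are non-zero. They are weak$^*$-closed. The first is invariant under $\pi(\Lambda)$, and the second under left multiplication by $\pi(\duall)$. Now apply Lemma~\ref{inv}(b). \qed

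\subsection{Proof of Theorem~\ref{C}}

(a) Lemma~\ref{energy} gives $\cQ(g)\ge\alpha_\Lambda(g)$ for every stationary pair. We construct a pair for which equality holds.

Let $v$ be the probability density on $\rdd$ proportional to $(1+|z|)^{-2d-1}$. Let $\mathcal H$ be the separable Hilbert space of all $f\in\cS'$ with $\|f\|_{\mathcal H}^2=\int|Vf|^2v<\infty$. Its closed unit ball $\mathcal B$ is compact and metrizable in the weak topology.

Choose unit vectors $f_n\in L^2$ with $\|C_{g,\Lambda}f_n\|_2\to\alpha_\Lambda(g)$. The function $p_n(z)=\|\pi(z)^*f_n\|_{\mathcal H}^2$ is a strictly positive probability density. Let $z$ be a random point with this density, and consider the random element
$$(\Gamma,f)=\big(\Lambda-z,\ p_n(z)^{-1/2}\pi(z)^*f_n\big)$$
of $W(\Lambda)\times\mathcal B$. For $h\in\cS$, continuous $u$ and $y\in\rdd$,
$$
\bE_n\big[u(\Gamma-y)|\langle f,\pi(y)h\rangle|^2\big]=\int u(\Lambda-z-y)\,|\langle f_n,\pi(z+y)h\rangle|^2\,dz .
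$$
This does not depend on $y$, and for $u=1$ it equals $\|h\|_2^2$. So the pair is stationary. Moreover
$$
\cQ_n(h)^2=\int\sum_{\lambda\in\Lambda}\chi(\lambda-z)|\langle f_n,\pi(\lambda)h\rangle|^2\,dz=\|C_{h,\Lambda}f_n\|_2^2 .
$$

Along a subsequence, the laws of these pairs converge weakly to a probability measure on the compact space $W(\Lambda)\times\mathcal B$. Weak convergence in $\mathcal B$ implies locally uniform convergence of $\langle f,\pi(\cdot)h\rangle$ for $h\in\cS$. So the integrands in \eqref{white}, in \eqref{stat} and in the definition of $\cQ(h)$ are continuous on this space. The limit is therefore the law of a stationary pair, and
$$\cQ(h)=\lim_n\|C_{h,\Lambda}f_n\|_2\qquad(h\in\cS).$$
All terms are $1$-Lipschitz in $h$ for $\|\cdot\|_\Lambda$. Hence the identity extends to $g$, and $\cQ(g)=\alpha_\Lambda(g)$.

\medskip

(b) The condition is clearly necessary. Suppose that $\gab$ is not a frame, and let $0<\delta<1/4$. Below, $C$ denotes constants that depend only on $d$.

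By \eqref{sj} there is $h\in\cS$ with $\|S_{h,\Lambda}-S_{g,\Lambda}\|_{\cC}<\delta$. Subtracting a real scalar of modulus at most $\delta$, we obtain a self-adjoint operator $S'$ that is not invertible on $L^2$ and satisfies $\|S'-S_{g,\Lambda}\|_{\cC}\le C\delta$. This operator is not bounded below on $M^\infty$. Otherwise it would be bijective on $M^1$, hence invertible on $M^1$ and $M^\infty$, and by interpolation on $L^2$.

The kernels of $P=VV^*$ and $H=VS'V^*$ decrease rapidly off the diagonal. For $w(z)=(1+|z-z_0|/R)^{-2d-1}$ we have
$$|w(z)/w(z')-1|\le(1+|z-z'|/R)^{2d+1}-1 .$$
So we can fix $R$, independently of $z_0$, such that $P'=wPw^{-1}$ and $H'=wHw^{-1}$ satisfy $\|P'-P\|_{\cC}<\delta$ and $\|H'-H\|_{\cC}<\delta$. Then we choose $f\in M^\infty$ and $z_0$ with
$$\|f\|_{M^\infty}=1,\qquad|Vf(z_0)|\ge3/4,\qquad\|S'f\|_{M^\infty}\le\delta/\|w\|_1 .$$

Put $F=w\,Vf\in L^1$ and $\xi=V^*F\in M^1$. Since $P'F=F$, we have $V\xi=PF=(I+P-P')F$. In particular $|V\xi(z_0)|\ge1/2$. Next,
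$$S'\xi=V^*HF=V^*(H-H')F+V^*(w\,VS'f)=T_1\xi+e ,$$
where
$$T_1=V^*(H-H')(I+P-P')^{-1}V,\qquad e=V^*(w\,VS'f).$$
A Neumann series gives $\|T_1\|_{\cC}\le C\delta$, and the choice of $f$ gives $\|e\|_{M^1}\le C\delta$.

The rank one operator $T_2=\langle\,\cdot\,,\pi(z_0)\vf\rangle\,e/V\xi(z_0)$ maps $\xi$ to $e$. By \eqref{sj} for a one-point set, $\|T_2\|_{\cC}\le C\delta$. Thus $S'-T_1-T_2$ is within $C\delta$ of $S_{g,\Lambda}$ and annihilates $\xi\ne0$. \qed

\section{Examples and Further Topics}

\textbf{Windows in $E_\Lambda$.}

(a) For every lattice, $E_\Lambda\ne M^1$, and hence $E_\Lambda^*\ne M^\infty$. Indeed, \eqref{janssen} and \eqref{multi} give $s(\Lambda)a=\sum_j[ak_j,h_j]_{\duall}$ for all $a\in\cA_{\duall}$. So $E_\Lambda=M^1$ would force $\cA_{\duall}=\ell^1(\duall)$. This fails already for continuous functions of a single $\pi(\mu)$ with $\mu\ne0$.

(b) Let $\Lambda=\alpha\bZ^d\times\beta\bZ^d$. Walnut's estimate $\|g\|_\Lambda\le C\|g\|_{W(L^\infty,\ell^1)}$ \cite[Sec.~6.2]{book} shows that $E_\Lambda$ contains $W(C_0,\ell^1)$. By symmetry it also contains the Fourier image of this space. So in (iv) and (v) one only has to test translation bounded measures whose Fourier transform is again a translation bounded measure.

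(c) For every relatively separated $\Lambda\subseteq\bR^2$ we have $W^{1,1}(\bR)\subseteq E_\Lambda$, and
\begin{equation}\label{w11}
\|g\|_\Lambda\le C(\|g\|_1+\|g'\|_1),
\end{equation}
where $C$ depends only on the maximal number of points of $\Lambda$ in a unit ball.

To see this, let $f$ be supported in $[0,2]$, and put $F(\xi)=\sup_I|\widehat{f1_I}(\xi)|$, where $I$ runs over intervals. The Carleson--Hunt theorem \cite{grafakos} states that $\|F\|_2\le C\|f\|_2$. If $\psi\in\cS$ equals $1$ on $[0,2]$, then $F\le F*|\hat\psi|$. Hence $\sum_jF(\xi_j)^2\le C\|f\|_2^2$ for every relatively separated sequence $(\xi_j)$. We apply this, after a translation, to the points of $\Lambda$ in each strip $[k,k+1)\times\bR$. The result is $\|1_{[s,1]}\|_\Lambda\le C$ for $0\le s\le1$.

A smooth $g$ supported in $[0,1]$ equals $\int_0^1g'(s)1_{[s,1]}\,ds$. A partition of unity now gives \eqref{w11} on $C_c^\infty$, which is dense in $W^{1,1}$.

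The space $W^{1,1}$ is not contained in $M^1$. Take an odd function with compact support that is smooth away from $0$ and equals $1/\log(1/t)$ for small $t>0$. It is absolutely continuous. It is not the Fourier transform of an integrable function, because $\int_0^1g(t)\,dt/t$ diverges.

\medskip

\textbf{Why stationary pairs are needed.} In view of Theorem~\ref{A} and \cite{GOR}, one might expect that $\gab$ is a frame whenever $C_{g,\Gamma}$ is one-to-one on $E_\Gamma^*$ for all weak limits $\Gamma$. This is false even for the Gaussian.

\begin{prop}\label{fail}
Let $d=1$. Let $\|\cdot\|_X$ be a norm on $M^1$ that is invariant under time-frequency shifts and strictly weaker than $\|\cdot\|_{M^1}$, and let $X^*\subseteq M^\infty$ be its dual. Then there is a set $\Lambda=\{k+\epsilon_k:k\in\bZ^2\}$ with $|\epsilon_k|<1/4$ such that $\cG(\vf,\Lambda)$ is not a frame, although $C_{\vf,\Gamma}$ is one-to-one on $X^*$ for every $\Gamma\in W(\Lambda)$.
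\end{prop}

By \eqref{w11} we may take for $\|h\|_X$ the supremum of $\|h\|_{\Lambda'}$ over all $\Lambda'=\{k+\epsilon_k\}$ with $|\epsilon_k|\le1/4$. Then $X^*$ contains $E_\Gamma^*$ for all $\Gamma\in W(\Lambda)$, which refutes the expectation above. The proposition also shows that $M^\infty$ cannot be replaced by a smaller dual space $X^*$ in the theorem of \cite{GOR}.

\begin{proof}
Up to a reflection and a zero-free factor independent of $f$, the function $Vf$ is entire (the Bargmann transform). For $f_0=\sum_n(-1)^n\delta_{n+1/2}$ one obtains a theta function: $|Vf_0|$ is $\bZ^2$-periodic, and its zeros are simple and form $\bZ^2$. Let $m>0$ be the minimum of $|Vf_0|$ outside the open discs of radius $1/4$ about the points of $\bZ^2$.

Consider $f=\pm f_0+u$ with $\|u\|_{M^\infty}\le m/2$. By Rouch\'e's theorem, the zero set $Z(f)$ of $Vf$ consists of one simple zero in each disc. Suppose that $f'\in M^\infty$ and that $Vf'$ vanishes on $Z(f)$. The quotient of the two Bargmann transforms is entire and bounded outside the discs. By the maximum principle and Liouville's theorem it is constant. So the kernel of $C_{\vf,Z(f)}$ in $M^\infty$ is $\mathbb Cf$. By \cite{GOR}, $\cG(\vf,Z(f))$ is not a frame.

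Let $\mathcal P$ be the norm closure in $M^\infty$ of the elements that are fixed by $\pi(n\bZ^2)$ for some $n\ge1$. It contains $f_0$. We claim that $\mathcal P\not\subseteq X^*$. Otherwise the closed graph theorem gives
$$|\langle u,h\rangle|\le C\|u\|_{M^\infty}\|h\|_X\qquad(u\in\mathcal P,\ h\in M^1).$$
For $u\in\cS$, the periodizations $\sum_{k\in n\bZ^2}\pi(k)u$ converge weak$^*$ to $u$, and their norms converge to $\|u\|_{M^\infty}$. So the estimate extends to $u\in\cS$. It then gives $\|h\|_{M^1}\le C\|h\|_X$, contrary to the hypothesis.

We can therefore choose $f=f_0+u\in\mathcal P\setminus X^*$ with $\|u\|_{M^\infty}\le m/2$. Put $\Lambda=Z(f)$. The orbit $\pi(\bZ^2)f$ is relatively compact in norm. By Hurwitz's theorem, every $\Gamma\in W(\Lambda)$ is a translate of $Z(f')$ for some norm limit $f'=\lim\pi(k_n)f$ with $k_n\in\bZ^2$. Since $\pi(k)f_0=\pm f_0$, this limit has the form considered above. So the kernel of $C_{\vf,\Gamma}$ is spanned by a time-frequency shift of $f'$.

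If $f'$ belonged to $X^*$, then the sequence $\pi(-k_n)f'$ would be bounded in $X^*$ and converge to $f$ in $M^\infty$. This would give $f\in X^*$, a contradiction.
\end{proof}

\medskip

\textbf{The index.} In \cite[Sec.~5]{G07}, $\operatorname{ind}(g,\duall)$ is defined for $g\in M^1$ as the least number of generators of the $\ell^1$-module $\ker D_{g,\duall}\subseteq\ell^\infty$. It is suggested there that the index is continuous.

A module with one generator is separable. So Lemma~\ref{inv}(b) shows that on an irrational lattice the index takes only two values. It is $0$ if $\gab$ is a frame and $2^{\aleph_0}$ otherwise. Since $M^1\setminus\{0\}$ is connected, the index is discontinuous on every irrational lattice for which both cases occur.

\medskip

\textbf{Stable completeness.} The topology of $M^1$ in (xvi) cannot be replaced by that of $\cS$. The Zak transform of the Gaussian has a single, non-degenerate zero in a fundamental domain, and this persists under perturbations that are small in $\cS$. So all these windows generate complete systems over $\bZ^2$, and none generates a frame.

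We have not been able to decide whether (xvi) implies (i) for every $g\in M^1$ when $\Lambda$ is irrational. Step~3 of Lemma~\ref{ditkin} uses the decay of the coefficients. It would be enough to show that every window in $M^1$ that fails to generate a frame is an $M^1$-limit of Schwartz windows that also fail.

\begin{thebibliography}{99}

\bibitem{AE} A.~Austad and U.~Enstad.
\newblock Heisenberg modules as function spaces.
\newblock {\em J. Fourier Anal. Appl.}, 26, 2020. arXiv:1904.10826.

\bibitem{AJL} A.~Austad, M.~S. Jakobsen, and F.~Luef.
\newblock Gabor duality theory for Morita equivalent $C^*$-algebras.
\newblock {\em Internat. J. Math.}, 31, 2020.

\bibitem{BS} I.~Benjamini and O.~Schramm.
\newblock Recurrence of distributional limits of finite planar graphs.
\newblock {\em Electron. J. Probab.}, 6, no.~23, 2001.

\bibitem{CT} J.~M. Combes and L.~Thomas.
\newblock Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators.
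\newblock {\em Comm. Math. Phys.}, 34:251--270, 1973.

\bibitem{TP} J.~de~Dios~Pont, K.~Gr\"ochenig, L.~Liehr, I.~Shafkulovska, and M.~A. Taylor.
\newblock Gabor frames of totally positive functions: a complete characterization.
\newblock arXiv:2608.04992, 2026.

\bibitem{grafakos} L.~Grafakos.
\newblock {\em Modern Fourier analysis}.
\newblock Third edition, Springer, New York, 2014.

\bibitem{book} K.~Gr\"ochenig.
\newblock {\em Foundations of time-frequency analysis}.
\newblock Birkh\"auser, Boston, 2001.

\bibitem{G07} K.~Gr\"ochenig.
\newblock Gabor frames without inequalities.
\newblock {\em Int. Math. Res. Not.}, 2007.

\bibitem{GOR} K.~Gr\"ochenig, J.~Ortega-Cerd\`a, and J.~L. Romero.
\newblock Deformation of Gabor systems.
\newblock {\em Adv. Math.}, 277:388--425, 2015.

\bibitem{GRRV} K.~Gr\"ochenig, J.~L. Romero, D.~Rottensteiner, and J.~T. van Velthoven.
\newblock Balian--Low type theorems on homogeneous groups.
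\newblock {\em Anal. Math.}, 46:483--515, 2020.

\bibitem{GRS} K.~Gr\"ochenig, J.~L. Romero, and J.~St\"ockler.
\newblock Sampling theorems for shift-invariant spaces, Gabor frames, and totally positive functions.
\newblock {\em Invent. Math.}, 211:1119--1148, 2018.

\bibitem{JL} M.~S. Jakobsen and J.~Lemvig.
\newblock Density and duality theorems for regular Gabor frames.
\newblock {\em J. Funct. Anal.}, 270:229--263, 2016.

\bibitem{janssen95} A.~J. E.~M. Janssen.
\newblock Duality and biorthogonality for Weyl--Heisenberg frames.
\newblock {\em J. Fourier Anal. Appl.}, 1(4):403--436, 1995.

\bibitem{kreisel} M.~Kreisel.
\newblock Gabor frames for quasicrystals, $K$-theory, and twisted gap labeling.
\newblock {\em J. Funct. Anal.}, 270:1001--1030, 2016.

\bibitem{rieffel88} M.~A. Rieffel.
\newblock Projective modules over higher-dimensional noncommutative tori.
\newblock {\em Canad. J. Math.}, 40(2):257--338, 1988.

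\bibitem{RS} A.~Ron and Z.~Shen.
\newblock Weyl--Heisenberg frames and Riesz bases in $L_2(\bR^d)$.
\newblock {\em Duke Math. J.}, 89(2):237--282, 1997.

\bibitem{rudin} W.~Rudin.
\newblock {\em Fourier analysis on groups}.
\newblock Interscience, New York, 1962.

\end{thebibliography}

\end{document}
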